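\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\boxtext}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{Near-Optimal Secure Broadcast via Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use \emph{network coding} to settle the round complexity of broadcasting a secret in the CONGEST model while an eavesdropper listens to $f$ unknown edges. Secrecy is information-theoretic, and the network has $n$ nodes, diameter $D$ and edge connectivity $\lambda\ge(2+\eps)f$.

Hitron, Parter and Yogev [DISC '22] solve this problem in $\tO(D+\sqrt{fn})$ rounds, and algorithms based on cycle covers take $D^{\Theta(f)}$ rounds. This left open whether a bound polynomial in $f$ and $D$ is possible, and whether secrecy has to cost anything beyond the diameter.

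We give an $\tO(fD)$-round algorithm that is perfectly secure even if the eavesdropper moves in every round. Against a static eavesdropper we achieve $\tO(D+\min\{fD,\sqrt{n/\lambda}\})$ rounds with statistical security. We also prove that this last bound is optimal up to polylogarithmic factors for all $D\ge 4\log n+16$. The lower bound applies to arbitrary algorithms, even if the nodes know the topology.
\end{abstract}

\noindent\textbf{Keywords:} broadcast, eavesdropping, network coding, CONGEST

\section{Introduction}

This paper shows how fast a secret can be spread through a network in which some links are tapped. A source holds a short message and every node has to learn it. An eavesdropper of unbounded computational power reads all traffic on $f$ edges, and must learn nothing. The nodes do not know which edges are tapped, and they share no keys in advance.

The natural approach is \emph{share forwarding}. The source splits the message into random shares and floods each share along its own spanning tree, with the trees chosen so that no $f$ edges meet all of them. This takes as long as the trees are deep. Unfortunately, there are well-connected networks of logarithmic diameter in which almost all trees of any edge-disjoint packing have depth $\Omega(n/\lambda)$~\cite{GK}.

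Two ways around this obstacle are known. Protecting each edge by short cycles takes $D^{\Theta(f)}$ rounds~\cite{PY,HP}. Hitron, Parter and Yogev~\cite{HPY} instead combine tree packings with network coding and obtain $\tO(D+\sqrt{fn})$ rounds. For $f=D=\log n$ both bounds are polynomial in $n$, although a secret can be sent to any \emph{one} node in $O(D)$ rounds~\cite{Jain,HPY}. To our knowledge no lower bound beyond $\Omega(D)$ was known for general algorithms.

We close this gap using network coding, which Haeupler and Karger~\cite{HK} apply to information dissemination in dynamic networks. They replace the forwarding of individual tokens by the forwarding of linear combinations. They cut the network into low-diameter \emph{patches}, in which one combination serves many nodes at once. Following~\cite{Hae}, they analyze the process by asking who \emph{senses} a given direction of the coefficient space.

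Our secrecy argument can be phrased in the same terms. Our nodes send almost exclusively combinations that are orthogonal to one fixed direction. Such messages are harmless and may cross any edge, so the depth of the trees no longer matters. What remains is to solve a linear system along a deep tree quickly, and we do this with a hierarchy of patches in $\tO(fD)$ rounds.

Finally, we show that the product $fD$ is the right answer and not an artifact of the method.

\section{Our Results}

This section states our results formally. The model is described in Section~\ref{sec:model}. The notation $\tO$ hides factors polylogarithmic in $n$, and logarithms are to base two.

\subsection{The Role of Connectivity}

Secure broadcast is possible exactly when $\lambda\ge f+1$. Algorithms based on tree packings need about twice as much, since a $\lambda$-edge-connected graph may contain only $\lambda/2$ disjoint spanning trees. For example, the compilers of~\cite{FP} assume $\lambda\ge(2f+3)(1+o(1))$. We assume $\lambda\ge(2+\eps)f$ for some $\eps\in[1/f,1]$, which includes the case $\lambda=2f+1$. We do not treat the range $f+1\le\lambda\le 2f$.

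\subsection{Earlier Algorithms}

The best previous bound that is not exponential in $f$ is the following.

\begin{theorem}[\cite{HPY,FP}]\label{thm:old}
In networks of edge connectivity $\Theta(f)$, with a sufficiently large constant, a message can be broadcast securely against a static or mobile eavesdropper on $f$ edges in $\tO(D+\sqrt{fn})$ rounds.
\end{theorem}

\subsection{Network Coding}

Our first theorem removes the polynomial dependence on $n$.

\begin{theorem}\label{thm:perfect}
If $\lambda\ge(2+\eps)f$, there is a broadcast algorithm that is perfectly secure against a mobile eavesdropper on $f$ edges and takes
$$\eps^{-6}\cdot\tO\big(\min\{fD,\ D+f+\sqrt n\}\big)$$
rounds.
\end{theorem}

If the eavesdropper is static and a polynomially small leak is acceptable, then higher connectivity makes the problem easier.

\begin{theorem}\label{thm:stat}
If $\lambda\ge(2+\eps)f$, there is a broadcast algorithm that is statistically secure against a static eavesdropper on $f$ edges and takes
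$$\eps^{-6}\cdot\tO\big(D+\min\{fD,\ \sqrt{n/\lambda}\}\big)$$
rounds.
\end{theorem}

Our last theorem shows that this cannot be improved.

\begin{theorem}\label{thm:lower}
Let $f,k\ge1$, $D\ge4\log n+16$ and $n\ge kD^2$. There is a simple $k$-edge-connected graph with $n$ nodes and diameter at most $D$ on which the following holds. Suppose an algorithm broadcasts one bit, each node errs with probability at most $1/20$, and the algorithm is $1/20$-secure against a static eavesdropper on $f$ edges. Then it takes
$$\Omega\big(\min\{fD,\ \sqrt{n/k}\}\,/\log^2n\big)$$
rounds, even if all nodes know the graph.
\end{theorem}

If $n<kD^2$ then $\sqrt{n/k}<D$, and the trivial $\Omega(D)$ bound already matches Theorem~\ref{thm:stat}. A few special cases illustrate the results, with $\eps$ constant unless stated otherwise:
\begin{itemize}
\item For $f=\mathrm{polylog}(n)$, a secret can be broadcast with perfect security in $\tO(D)$ rounds. Up to polylogarithmic factors this is the time needed without an eavesdropper.
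\item For $n\ge \lambda f^2D^2$, the complexity is $\tilde\Theta(fD)$ for perfect and statistical security, and for static and mobile eavesdroppers alike. Broadcast is then slower than secure unicast by a factor of about $f$.
\item Theorem~\ref{thm:perfect} is never worse than Theorem~\ref{thm:old} by more than polylogarithmic factors. For $\lambda=\Theta(f)$, Theorem~\ref{thm:stat} improves the term $\sqrt{fn}$ by a full factor of $f$.
\item With $\eps=1/f$, every $(2f+1)$-edge-connected network admits perfectly secure broadcast in $\tO(f^7D)$ rounds.
\end{itemize}

\section{Related Work}\label{sec:related}

Network coding against wiretappers goes back to Cai and Yeung~\cite{CY}, and Jain~\cite{Jain} gave a unicast scheme that needs only $\lambda\ge f+1$. Round complexity was studied by Parter and Yogev~\cite{PY}, whose cycle covers handle one tapped edge with overhead $\tO(D)$ once the cover is known. The extension to $f$ edges costs $D^{\Theta(f)}$~\cite{HP}. Chuzhoy, Parter and Tan~\cite{CPT} study share forwarding along low-diameter tree packings. The work closest to ours is that of Hitron, Parter and Yogev~\cite{HPY}, which Fischer and Parter~\cite{FP} extended to mobile eavesdroppers.

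Besides network coding~\cite{HK,Hae}, our algorithms use several known tools. Agreeing on a key by publishing XORs along a spanning tree is standard in information theory~\cite{NYBNR}. We grow trees as in~\cite{GKP}, cluster them as in~\cite{MPX}, and balance them by sampling~\cite{Karger} and greedy packing~\cite{TK}. Sampling edges in independent layers appears in~\cite{GK}, and protecting tree edges by short cycles appears in~\cite{PY}. The use of large degrees in Section~\ref{sec:degree} follows the contractions of~\cite{GNT,AEG}. The new algorithmic step is Lemma~\ref{lem:patch}. It shows that adding a sparse random set of edges to a minimum spanning tree, however deep, allows linear systems on it to be solved in time proportional to $D$.

Our lower bound uses a graph and a moving cut in the style of~\cite{PR,DHK,GK}. Those papers reduce from two-party problems with long inputs, whereas our only input is one bit. We instead compare the real execution with a conditionally independent one, in the spirit of the key-agreement converses of Tyagi and Watanabe~\cite{TW}.

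\section{Problem Description}\label{sec:model}

\subsection{The Network Model}

The network is a simple undirected graph $G=(V,E)$ with $n$ nodes, diameter $D$, edge connectivity $\lambda$ and minimum degree $\delta\ge\lambda$. Nodes have unique $O(\log n)$-bit identifiers and private random bits. In each synchronous round every edge carries $B=\Theta(\log n)$ bits in each direction. The nodes know $f$ and $\eps$ but not the topology.

An eavesdropper knows $G$ and the algorithm, and sees all messages on the edges it taps. A \emph{static} eavesdropper fixes $f$ edges before the execution. A \emph{mobile} eavesdropper picks $f$ edges anew in each round, depending on what it has seen so far.

\medskip\noindent\textbf{Remarks:}
\begin{itemize}
\item Our algorithms first build a BFS tree $T$ rooted at the source $s$. This takes $O(D)$ rounds and tells all nodes $n$, $\delta$ and a $2$-approximation of $D$. We identify $T$ with its edge set.
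\item ``With high probability'' (w.h.p.) means with probability $1-n^{-\gamma}$ for any desired constant $\gamma$. We write $C$ for a sufficiently large constant depending on $\gamma$. Every procedure is cut off when it exceeds its stated time or message bound.
\item A procedure has \emph{cost} $(d,c)$ if it takes at most $d$ rounds and sends at most $c$ messages over each edge. Any $N$ such procedures can be run together in $O(Nc+d\log n)$ rounds w.h.p., by giving each a random initial delay~\cite{LMR,Gha}. The source can choose and announce the delays in $O(D+N)$ rounds.
\end{itemize}

\subsection{The Secure Broadcast Problem}

The source holds a message $m\in\{0,1\}^B$, and all nodes must output $m$ w.h.p. An algorithm is \emph{$\sigma$-secure} if, for every eavesdropper and any two messages, the two distributions of the eavesdropper's view have total variation distance at most $\sigma$. It is \emph{perfectly secure} if $\sigma=0$ and \emph{statistically secure} if $\sigma=n^{-\gamma}$.

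We split the problem into three tasks:
\begin{description}
\item[key agreement:] derive a common key from subgraphs, one of which is untapped (Section~\ref{sec:coding});
\item[patching:] build a subgraph on which this can be done quickly (Section~\ref{sec:patching});
\item[balancing:] choose the subgraphs so that $f$ edges cannot meet them all (Section~\ref{sec:broadcast}).
\end{description}

\section{Secrecy via Network Coding}\label{sec:coding}

\subsection{Coding over Backbones}

\begin{definition}\label{def:backbone}
A \emph{backbone} is a set of edges $K\subseteq E$ together with a \emph{decoder}, which is a distributed procedure for the following task. Every node $v$ has a string $x_v\in\{0,1\}^B$, and the endpoints of each edge $uv\in K$ are given $y(uv)=x_u\oplus x_v$. Every node $v$ must learn $x_v\oplus x_s$. The decoder may use all edges of $G$. It reads only the values $y$, and the data it sends are XORs of these values.
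\end{definition}

A backbone has cost $(d,c)$ if its construction and its decoder both do. Our algorithms have the following form, with parameters $N$ and $\ell$.

\boxtext{Algorithm \texttt{coded-broadcast}
\begin{enumerate}
\item \emph{setup:} Build backbones $K_1,\dots,K_N$. For each edge $e$, the endpoint with the smaller identifier sends the other a list of the indices $j$ with $e\in K_j$, truncated to $\ell$ entries.
\item \emph{exchange:} Every node $v$ draws independent uniform strings $x_v^1,\dots,x_v^N$. For $\ell$ rounds, the endpoints of each edge swap their strings for the next index on the list of that edge.
\item \emph{decode:} Run the $N$ decoders, reading any missing value $y$ as zero.
\item \emph{send:} The source floods $m\oplus x_s^1\oplus\dots\oplus x_s^N$ along $T$.
\end{enumerate}}

If no list is truncated and all decoders work, then node $v$ knows $x_v^j$ and $x_v^j\oplus x_s^j$ for all $j$. It can therefore recover $m$.

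\subsection{The Projection Analysis}

The data sent in steps 2 and 3 are linear combinations of the strings $x_v^j$, with coefficient vectors in $\mathbb F_2^{V\times[N]}$. Let $\mu_j$ be the indicator vector of $V\times\{j\}$. We adapt the notion of sensing from~\cite{Hae,HK}.

\begin{definition}
The eavesdropper \emph{senses} $\mu_j$ if, before step 4, it sees a combination whose coefficient vector is not orthogonal to $\mu_j$.
\end{definition}

Every difference $x_u^i\oplus x_v^i$ is orthogonal to every $\mu_j$, and hence so is everything the decoders send. Thus $\mu_j$ is sensed only if, in step 2, an edge is tapped while it carries index $j$.

\begin{lemma}\label{lem:sense}
Fix the eavesdropper's coins and all coins of the nodes other than $x=(x_v^j)$. Suppose that for every value of $x$ some $\mu_j$ is not sensed. Then the distribution of the eavesdropper's view does not depend on $m$.
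\end{lemma}
\begin{proof}
Let $m,m'$ be two messages. Nothing before step 4 depends on the message. Given $x$, let $j$ be the smallest index for which $\mu_j$ is not sensed. Obtain $x'$ from $x$ by adding $m\oplus m'$ to $x_v^j$ for every node $v$.

This changes only combinations that are not orthogonal to $\mu_j$. By induction on the rounds, the eavesdropper taps the same edges and sees the same data under $x$ and $x'$ until step 4. In particular $x'$ defines the same index $j$, so the map $x\mapsto x'$ is an involution and preserves the uniform distribution. In step 4, the string sent for $(m',x')$ equals the string sent for $(m,x)$. The two views therefore coincide.
\end{proof}

\section{Patching the Graph}\label{sec:patching}

Throughout this section $H$ is a connected spanning subgraph of $G$ with distinct edge weights, and $M$ is its minimum spanning tree. We would like to use $M$ as a backbone, but it may be too deep. We therefore allow a few extra edges, provided that no edge is likely to be among them.

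\begin{definition}
For $p\in(0,1]$, a \emph{$p$-backbone} is a random edge set $K=Y\cup Z$ with a procedure that w.h.p.\ is a decoder for it, such that $Y\subseteq M$ and $\Pr[e\in Z]\le p$ for every $e\in E$.
\end{definition}

\subsection{Growing and Clustering Trees}

All our trees are rooted. The trees of a forest can perform a convergecast or a broadcast simultaneously, in time proportional to their diameter and with one message per edge. The first tool is a variant of the controlled merging of~\cite{GKP}.

\begin{lemma}\label{lem:grow}
Let $W$ be a spanning forest of $G$ whose trees, called \emph{units}, have diameter at most $d$, and let $a\ge1$. At cost $(O(a(d+1)\log^2n),O(\log n))$ we can add edges of $M$ to $W$ so that the following holds w.h.p. The result is a forest with trees of diameter $O(a(d+1)\log n)$, and either it is a single tree or each of its trees contains at least $a$ units.
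\end{lemma}
\begin{proof}
We run $O(\log n)$ phases. A tree is \emph{small} if it has fewer than $a$ units. In each phase, every small tree that is not spanning finds its lightest outgoing edge of $H$ and flips a coin. This edge lies in $M$ by the cut property. On tails the tree attaches along the edge, unless the tree at the other end is small and also flipped tails.

The attachments form stars, so no cycle is created. A small tree has diameter less than $a(d+1)$, so a phase increases the largest diameter by at most $2a(d+1)$. While there are at least two trees, each small tree attaches with probability at least $1/4$. The expected number of small non-spanning trees thus drops by a factor $3/4$ per phase. Each phase needs $O(1)$ convergecasts, broadcasts and exchanges between neighbors.
\end{proof}

The second tool is the clustering of Miller, Peng and Xu, in discrete form.

\begin{lemma}[\cite{MPX}]\label{lem:mpx}
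In $O(\log n)$ steps of a breadth-first search with random start times, a multigraph with at most $n$ vertices can w.h.p.\ be partitioned into clusters with spanning trees of depth $O(\log n)$. Each edge joins different clusters with probability at most $1/16$.
\end{lemma}
\begin{proof}
Every vertex $u$ draws an integer $\xi_u\ge0$ with $\Pr[\xi_u\ge j]=(47/48)^j$. Vertex $v$ joins the $u$ that maximizes $\xi_u-\mathrm{dist}(u,v)$, with ties broken by identifier. All vertices on a shortest path from $u$ to $v$ then join $u$ as well, and this path has length at most $\xi_u=O(\log n)$ w.h.p. The clusters are found by a search in which $u$ starts $\xi_u$ steps before a common deadline.

Condition on the winner at $v$ and on the values $\xi$ of all other vertices. By memorylessness, the winner leads by at least $3$ with probability at least $(47/48)^3\ge15/16$. In that case it also wins at every neighbor of $v$.
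\end{proof}

\subsection{A Hierarchy of Patches}

\begin{lemma}\label{lem:patch}
There is a $p$-backbone of cost $(\tO(D/p),\tO(1))$.
\end{lemma}

The plan is to learn the difference $y(e)$ for every edge $e$ of the shallow tree $T$, although few of these edges are in $K$. We maintain a set $X_i\subseteq T$ of edges whose difference is still unknown. The other edges of $T$ serve as shortcuts, which lets us build larger patches and shrink $X_i$.

\subsubsection{Implementation}

Let $I=\lceil C\log n\rceil$, $q=p/I$ and $a=\lceil 64\ln n/q\rceil$.

\boxtext{Algorithm \texttt{build-patches}

\smallskip
Set $X_0=T$. For $i=0,\dots,I-1$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:grow} with threshold $a$ to the forest $T\setminus X_i$. Put the added edges into $Y$. Call the resulting trees \emph{groups}.
\item Put each edge of $X_i$ into a set $Z_i$ independently with probability $q$.
\item Apply Lemma~\ref{lem:mpx} to the multigraph that $Z_i$ forms on the groups. Join the groups of each cluster by the edges of its spanning tree, and put these edges into $Z$. Call the resulting trees \emph{patches}.
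\item Let $X_{i+1}$ consist of the edges of $X_i$ whose endpoints lie in different patches.
\end{enumerate}}

The trees of $T\setminus X_i$ have diameter at most $2D$. So groups have diameter $O(aD\log n)$ and patches have diameter $O(aD\log^2n)$. Each step of the search in Lemma~\ref{lem:mpx} is simulated by $O(1)$ convergecasts, broadcasts and exchanges on the groups. The whole construction thus has cost $(\tO(D/p),\tO(1))$. Moreover $Y\subseteq M$ and $\Pr[e\in Z]\le Iq=p$.

The decoder goes through the levels in the same order. Its invariant is that, before level $i$, the endpoints of every edge $uv\in K\cup(T\setminus X_i)$ know $x_u\oplus x_v$. This holds for $i=0$, since $X_0=T$.

Every patch of level $i$ consists of such edges. Its root $o$ starts a broadcast with the value zero, and each node adds the difference on its parent edge before passing the value on. In this way every node $v$ of the patch learns $x_v\oplus x_o$. The endpoints of an edge $uv\in X_i\setminus X_{i+1}$ lie in the same patch. They swap these values and add them to obtain $x_u\oplus x_v$, which restores the invariant.

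If $X_I=\emptyset$, all differences on $T$ are known at the end, and one more broadcast along $T$ gives every node $x_v\oplus x_s$. The decoder also has cost $(\tO(D/p),\tO(1))$.

Coding is what keeps the number of messages small here. Every edge of $X_i\setminus X_{i+1}$ is bypassed by a path in its patch, and very many of these paths may share an edge. One linear combination on that edge serves all of them.

\subsubsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
It remains to show that $X_I=\emptyset$ w.h.p. We ignore the polynomially small probability that Lemma~\ref{lem:grow} or~\ref{lem:mpx} fails. Fix a level $i$ with $X=X_i\neq\emptyset$, and condition on everything up to and including the formation of its groups. We claim that $|X_{i+1}|\le|X|/2$ with probability at least $1/2$.

Let $g$ be the number of groups. If $g=1$ then $X_{i+1}=\emptyset$. Otherwise every group contains at least $a$ of the $|X|+1$ trees of $T\setminus X$. Hence $g\le2|X|/a$, that is,
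$$q|X|\ge 32\,g\ln n .$$

Call a partition of the groups \emph{bad} if more than $|X|/2$ edges of $X$ cross it. For a fixed bad partition, the expected number of crossing edges in $Z_i$ exceeds $q|X|/2$. By a Chernoff bound, this number is at most $q|X|/4$ with probability at most $e^{-q|X|/16}\le n^{-2g}$. There are at most $n^g$ partitions. So, except with probability $n^{-g}\le1/4$, \emph{every} bad partition is crossed by more than $q|X|/4$ edges of $Z_i$.

On the other hand, by Lemma~\ref{lem:mpx} the expected number of edges of $Z_i$ between different patches is at most $q|X|/16$. By Markov's inequality it exceeds $q|X|/4$ with probability at most $1/4$. With probability at least $1/2$ neither exception occurs, and then the partition into patches is not bad. This proves the claim.

Consequently $\mathbb E|X_{i+1}|\le\frac34\,\mathbb E|X_i|$ and $\Pr[X_I\ne\emptyset]\le n(3/4)^I$.
\end{proof}

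\subsection{Exploiting Large Degrees}\label{sec:degree}

When $D/p$ is large, it is better to shrink the graph locally and finish globally.

\begin{lemma}\label{lem:degree}
Let $h\ge1$ and $\pi=\min\{1,p\delta/2\}$. There is a $p$-backbone of cost
$$\Big(\tO\Big(D+\frac h\pi+\frac n{\delta h}\Big),\ \tO\Big(1+\frac n{\delta h}\Big)\Big).$$
\end{lemma}
\begin{proof}
First apply Lemma~\ref{lem:grow} to the forest without edges, with threshold $a=\lceil C\ln n/\pi\rceil$.

Next, every node becomes a \emph{center} with probability $\min\{1,C\ln n/\delta\}$. W.h.p.\ there are $O(n\log n/\delta)$ centers and every node has a center among its neighbors. With probability $\pi$, each node \emph{picks} the edge to a uniformly random neighboring center, if there is one. By symmetry among its neighbors, a node $u$ picks a given edge with probability at most $\pi/\deg(u)$. So every edge is picked with probability at most $2\pi/\delta\le p$.

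W.h.p.\ every tree with at least $a$ nodes contains a node that picked an edge. Each tree without a center attaches along one such edge, and these edges form $Z$. Now every tree contains a center and has diameter $O(a\log n)$.

Apply Lemma~\ref{lem:grow} again, with threshold $h$. This leaves $g=O(1+n\log n/(\delta h))$ trees of diameter $\tO(h/\pi)$. We connect them by $g-1$ edges of $M$ using Bor\r{u}vka's algorithm. In each of its $O(\log n)$ phases, the lightest outgoing edges of the at most $g$ components are found and announced by pipelining along $T$, at cost $(O(D+g),O(g))$. All edges added outside $Z$ lie in $M$, and they form $Y$.

To decode, each of the $g$ trees broadcasts from its root $o$ as before, so that its nodes $v$ learn $x_v\oplus x_o$. Consider a connecting edge $uv$ between the trees with roots $o$ and $o'$. Its endpoints compute
$$(x_u\oplus x_o)\oplus y(uv)\oplus(x_v\oplus x_{o'})=x_o\oplus x_{o'}.$$
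These $g-1$ values, and the difference between $s$ and the root of its tree, are announced along $T$ together with the names of the roots. Every node $v$ can then compute $x_v\oplus x_s$.
\end{proof}

\section{Secure Broadcast with Network Coding}\label{sec:broadcast}

We now choose $H$ and its weights so that every edge is rarely used. We need Karger's sampling theorem~\cite{Karger}: if each edge of a $\lambda$-edge-connected graph is kept independently with probability at least $C\ln n/(\eta^2\lambda)$, then w.h.p.\ every cut keeps at least $1-\eta$ times its expected number of edges.

Set
$$k=(2+\eps)f,\qquad \eta=\frac{\eps}{20},\qquad r=\min\Big\{1,\frac{C\ln n}{\eta^2k}\Big\},\qquad \kappa=(1-\eta)rk,\qquad J=\Big\lceil\frac{\kappa\ln n}{\eta^2}\Big\rceil .$$
Note that $J=\tO(\eps^{-4})$.

\boxtext{Algorithm \texttt{random-backbone}
\begin{enumerate}
\item Put each edge into $H$ with probability $r$, and give it load $0$.
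\item For $t=1,\dots,J$: order the edges of $H$ by load, breaking ties by identifier. Build an $(\eta/k)$-backbone $Y^t\cup Z^t$ for this order, and increase the load of every edge of $Y^t$ by one.
\item The source announces a uniformly random $\tau\in\{1,\dots,J\}$. Output $K=Y^\tau\cup Z^\tau$.
\end{enumerate}}

\begin{lemma}\label{lem:balance}
If $\lambda\ge k$, then w.h.p.\ $K$ is a backbone, and every edge $e$ satisfies $\Pr[e\in K]\le(1-\eps/6)/f$.
\end{lemma}
\begin{proof}
W.h.p.\ every cut of $H$ has at least $\kappa$ edges and all $J$ constructions succeed. Assume this for now.

We first show that $w(M)\le2w(H)/\kappa$ for any positive weights $w$ and a minimum spanning tree $M$ of $H$. For $\theta\ge0$, let $c_\theta$ be the number of components formed by the edges of weight at most $\theta$. Then $M$ has exactly $c_\theta-1$ edges heavier than $\theta$. If $c_\theta\ge2$, at least $\kappa$ edges leave each component, so $H$ has at least $\kappa c_\theta/2$ edges heavier than $\theta$. Integrating over $\theta$ gives the inequality.

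Now give each edge the weight $w(e)=(1+\eta)^{\mathrm{load}(e)}$. The set $Y^t$ is contained in a minimum spanning tree for the current weights. So iteration $t$ increases $w(H)$ by $\eta\,w(Y^t)\le(2\eta/\kappa)\,w(H)$. At the end $w(H)\le n^2e^{2\eta J/\kappa}$. Since $\ln(1+\eta)\ge\eta/(1+\eta)$, every final load is at most
$$(1+\eta)\Big(\frac{2J}\kappa+\frac{2\ln n}\eta\Big)\le(1+\eta)^2\,\frac{2J}\kappa .$$

An edge lies in $H$ with probability $r$ and in $Z^\tau$ with probability at most $\eta/k$. The failure probability is at most $\eta/k$ as well, because $\eta/k=\Omega(n^{-2})$. Therefore
$$\Pr[e\in K]\le r\cdot\frac{2(1+\eta)^2}{\kappa}+\frac{2\eta}k\le\frac{2+9\eta}{k}\le\frac{1-\eps/6}{f}.\qedhere$$
\end{proof}

Here $p=\eta/k$ and $\delta\ge k$, so $\pi\ge\eta/2$ in Lemma~\ref{lem:degree}. Depending on whether Lemma~\ref{lem:patch} or Lemma~\ref{lem:degree} is used, \texttt{random-backbone} has cost
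\begin{equation}\label{eq:cost}
\Big(\tO(\eps^{-5}fD),\ \tO(\eps^{-4})\Big)\qquad\text{or}\qquad
\Big(\eps^{-5}\,\tO\Big(D+h+\frac n{\delta h}\Big),\ \eps^{-4}\,\tO\Big(1+\frac n{\delta h}\Big)\Big).
\end{equation}
The nodes know enough to choose the better option. In both proofs below, \texttt{coded-broadcast} obtains its $N$ backbones from independent runs of \texttt{random-backbone}.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Take $\ell=\lceil C\ln n/\eps^2\rceil$ and $N=f\ell+1$.

The exchange lasts $\ell$ rounds, and in each of them an edge carries at most one index. A mobile eavesdropper therefore senses at most $f\ell<N$ of the vectors $\mu_j$. This holds whatever happens during the setup, so Lemma~\ref{lem:sense} gives perfect security.

By Lemma~\ref{lem:balance}, the expected number of backbones containing a given edge is at most $(1-\eps/6)(\ell+1)\le(1-\eps/12)\ell$. By a Chernoff bound, w.h.p.\ no list is truncated, and all nodes recover $m$.

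We run the $N$ constructions together, and later the $N$ decoders together. With the first option in \eqref{eq:cost} this takes $\tO(\eps^{-6}f+\eps^{-5}fD)$ rounds. With the second option and $h=\lceil\sqrt n\rceil$ it takes $\eps^{-6}\tO(D+f+\sqrt n)$ rounds, because $\delta\ge f$. The remaining steps take $O(D+N)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Take $N=\ell=\lceil C\ln n/\eps\rceil$, so that no list is truncated. Let $F$ be the set of tapped edges. By Lemma~\ref{lem:balance}, each backbone meets $F$ with probability at most $1-\eps/6$. So w.h.p.\ some $K_j$ avoids $F$. For every such outcome of the setup, $\mu_j$ is never sensed and Lemma~\ref{lem:sense} applies. This gives statistical security.

We handle the $N$ backbones one after another. By \eqref{eq:cost} with $h=\lceil\sqrt{n/\delta}\rceil$, this takes $\eps^{-6}\tO(\min\{fD,D+\sqrt{n/\delta}\})$ rounds, and $\delta\ge\lambda$.
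\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

Our hard network consists of many long lanes next to a thin express route. Each lane touches the express route in at most $f$ edges, so the eavesdropper may be listening to all of them. We show that a fast algorithm must then send separate information for every lane along the express route.

\subsection{The Network}

Let
$$\Delta=\lfloor D/2\rfloor,\qquad c=\min\Big\{f,\Big\lfloor\sqrt{n/(3k)}\,/\Delta\Big\rfloor\Big\},\qquad L=c\Delta .$$
Since $n\ge kD^2$ we have $c\ge1$ and $L=\Omega(\min\{fD,\sqrt{n/k}\})$.

There are \emph{lanes} $0,\dots,L$ and \emph{columns} $0,\dots,L$. Each lane has a \emph{cell} of $k$ nodes in each of the columns $1,\dots,L$. This uses $kL(L+1)\le2n/3$ nodes. The remaining at least $k$ nodes form a single cell in column $0$, which precedes the first cell of every lane and contains the source. There are three kinds of edges.
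\begin{enumerate}
\item Consecutive cells of a lane are joined by a complete bipartite graph.
\item For $j=1,\dots,c$, fix a \emph{hub} $u_j$ in column $j\Delta$ of lane $0$. For every lane $i\ge1$, a \emph{contact} edge joins $u_j$ to one node in column $j\Delta$ of lane $i$.
\item Let $u_0=s$. For $j=1,\dots,c$, an \emph{express} edge joins $u_j$ to $u_{j-2^b}$, where $2^b$ is the largest power of two dividing $j$.
\end{enumerate}

The edges of the first kind already make the graph $k$-edge-connected. Every node reaches a hub or the source in at most $\Delta/2+3$ steps, and every hub reaches the source in at most $1+\log c$ steps. So the diameter is at most $\Delta+8+2\log n\le D$.

Each lane $i\ge1$ has $c\le f$ contacts. For each $b$, the express edges of length $2^b\Delta$ span disjoint ranges of columns. Hence at most $1+\log c$ express edges pass over any one column.

\subsection{Analysis}

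\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an algorithm that takes $R<L$ rounds, and let $m$ be a uniformly random bit. For $0\le i\le L$, let $\rho_i$ be the random bits of the nodes of lane $i$ in columns $1,\dots,L$, and let $\rho=(\rho_0,\dots,\rho_L)$. For $i\ge1$, let $o_i$ be the output of a fixed node in column $L$ of lane $i$.

Let $W_t$ be the set of nodes in columns greater than $t$. A message that reaches $W_t$ in round $t$ either comes from $W_{t-1}$ or uses an express edge that passes over column $t$. Let $\Pi$ list the messages of the second kind for $t=1,\dots,R$. Then
\begin{equation}\label{eq:pi}
H(\Pi)\le RB(1+\log c),
\end{equation}
where $H$ now denotes entropy. For $i\ge1$, let $A_i$ list the messages sent in round $t$ over the contacts of lane $i$ that lie inside $W_t$, in both directions, for $t=1,\dots,R$. Write $A=(A_1,\dots,A_L)$ and $o=(o_1,\dots,o_L)$.

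By induction on $t$, the states of the nodes of $W_t$ after round $t$ can be computed lane by lane. Lane $i\ge1$ needs only $\rho_i$ and the earlier or current incoming messages in $A_i$. Lane $0$ needs only $\rho_0$, $\Pi$ and the earlier or current incoming messages in $A$. This simulation defines $A$ and $o$ as functions of an \emph{arbitrary} pair $(\rho,\Pi)$. Since $R<L$, the output $o_i$ is a function of $(\rho_i,A_i)$.

The simulation also shows that the event $A=\alpha$ has product form. It occurs exactly when every lane, fed the incoming messages prescribed by $\alpha$, produces the outgoing messages prescribed by $\alpha$. For lane $i\ge1$ this is a condition on $(\rho_i,\alpha_i)$ alone. For lane $0$ it is a condition on $(\rho_0,\Pi,\alpha)$.

Let $P$ be the true distribution of $(m,\Pi,\rho)$. Let $Q$ be the distribution in which $(m,\Pi)$ and $\rho$ have the same marginals as under $P$ but are independent. All entropies below refer to $P$. Since $\rho$ is independent of $m$,
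\begin{equation}\label{eq:upper}
\mathrm{KL}(P\,\|\,Q)=I(\rho;m,\Pi)=I(\rho;\Pi\mid m)\le H(\Pi).
\end{equation}

Under $Q$ the variables $\rho_1,\dots,\rho_L$ and $(\rho_0,m,\Pi)$ are mutually independent. By the product form, $\rho_1,\dots,\rho_L$ remain independent after conditioning on $m$ and $A=\alpha$, and the conditional distribution of $\rho_i$ depends only on $\alpha_i$. Hence there are conditional distributions $\theta_i$ with
$$Q(o\mid m,A)=\prod_{i=1}^L\theta_i(o_i\mid A_i).$$
The data processing inequality and the chain rule now give
\begin{align}
\mathrm{KL}(P\,\|\,Q)&\ge\mathbb E_P\log\frac{P(o\mid m,A)}{Q(o\mid m,A)}
=-H(o\mid m,A)+\sum_{i=1}^L\mathbb E_P\log\frac1{\theta_i(o_i\mid A_i)}\notag\\
&\ge\sum_{i=1}^L\big(H(o_i\mid A_i)-H(o_i\mid m)\big).\label{eq:lowerkl}
\end{align}
The last step uses subadditivity of entropy and the fact that cross-entropy is at least entropy.

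It remains to bound each term. Since $o_i\ne m$ with probability at most $1/20$, Fano's inequality gives $H(o_i\mid m)<0.29$.

An eavesdropper on the $c\le f$ contacts of lane $i$ sees $A_i$. By security, any guess of $m$ from $A_i$ is correct with probability at most $1/2+1/40$. So any guess of $o_i$ from $A_i$ is wrong with probability at least $1/2-1/40-1/20=17/40$. The binary entropy of a probability $z$ is at least $2\min\{z,1-z\}$, and therefore $H(o_i\mid A_i)\ge0.85$.

Each term in \eqref{eq:lowerkl} thus exceeds $1/2$. Together with \eqref{eq:pi} and \eqref{eq:upper} this yields $RB(1+\log c)\ge L/2$. Every algorithm therefore takes $\Omega(L/\log^2n)$ rounds.
\end{proof}

The proof also applies to untrusted nodes. Take $k=1$, $f=n$ and $D=\Theta(\log n)$, and let the nodes of lane $0$ outside column $0$ be colluding and untrusted. They see all contacts, and the trusted nodes induce a connected graph. So the forbidden-set broadcast problem of~\cite{HPY}, in which only the trusted nodes may learn the message, requires $\Omega(\sqrt n/\log^2n)$ rounds even at logarithmic diameter.

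\section{Conclusion}

We have shown that broadcast against a static eavesdropper on $f$ edges takes $\tilde\Theta(D+\min\{fD,\sqrt{n/\lambda}\})$ rounds, for $\lambda\ge(2+\eps)f$ with constant $\eps$ and at least logarithmic diameter. The bound $\tO(fD)$ holds even with perfect security against a mobile eavesdropper. Network coding makes the depth of the spanning trees irrelevant, because almost all traffic can be made orthogonal to the key.

Two gaps remain. The first is the range $f+1\le\lambda\le2f$, where our method does not apply: $f$ edges can then meet every member of any small family of connected spanning subgraphs. The second is perfect security when $fD$ exceeds $\sqrt{n/\lambda}$, where Theorems~\ref{thm:perfect} and~\ref{thm:lower} do not always match.

It would also be interesting to know whether patching helps against an adversary that corrupts messages. There the best bound we know of for general graphs is still exponential in the number of corrupted edges~\cite{HPb}.

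\end{document}
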